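\documentclass[12pt]{report}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The $Y$-law of confinement in a quantum dual superconductor and in $SU(3)$ lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter{Introduction}

This paper determines the energy of widely separated static color charges in two quantum theories. One is the $SU(N)$ lattice gauge theory. The other is its abelian counterpart, which is a dual superconductor.

The dual superconductor picture is reviewed in the 2003 lectures of Ripka \cite{Ripka}. A vacuum which screens color fields squeezes the electric flux into tubes. A quark and an antiquark separated by a large vector $x$ then have an energy $\sigma(x)$ proportional to their distance. With three quarks, several patterns of tubes compete. The last chapter of the lectures treats this case in the classical model of the 1989 paper of Maedan and Suzuki \cite{MS}. A rough estimate there favors a triangle of tubes over a star, and the matter is left to numerical work. The two laws usually proposed for the energy are:
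\begin{equation}
Y=\min_{z}\sum_{i=1}^{3}\sigma(x_i-z),\qquad
\Delta=\frac12\sum_{i<j}\sigma(x_i-x_j)
\label{YD}
\end{equation}

The $Y$-law goes back to strong coupling calculations, such as those of the 1976 paper of Dosch and M\"uller \cite{DM}. However, at leading order $\sigma(x)$ is proportional to $|x|_1=\sum_a|x^a|$, and for this norm $Y=\Delta$ identically. A classical star-shaped solution was computed in the 1993 paper of Kamizawa, Matsubara, Shiba and Suzuki \cite{KMSS}. Simulations favor the $Y$-law at large distances \cite{Takahashi,AFJ}. So does the large-$N$ analysis of a Polyakov loop model in the 2018 paper of Borisenko, Chelnokov, Mendicelli and Papa \cite{Borisenko}. Effective string calculations, such as the 2026 paper of Lou and Zhong \cite{LZ}, take it as their starting point.

On the rigorous side, the 1978 paper of Osterwalder and Seiler proves the area law at strong coupling \cite{OS}. The 2021 paper of Chatterjee derives it from exponential decay of correlations under arbitrary boundary conditions \cite{Chatterjee}. These are bounds for two charges, and they cannot distinguish the laws (\ref{YD}). A law of $Y$ type is proved for percolation in \cite{CG}. We know of no proof of the $Y$-law for the ground state energy in a gauge theory with a continuous group and a non-vanishing magnetic term.

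We use the hamiltonian (\ref{H}), in which $\lambda$ is the coefficient of the magnetic energy. The gauge group $G$ is $SU(N)$ or its diagonal subgroup $T=U(1)^{N-1}$. The Meissner effect is expressed by a screening condition (\ref{S}), which involves only the vacuum. We prove three results.

\medskip\noindent\textbf{(A) Any number of charges.}
Assume the screening condition. Place sources, in any irreducible representations, at sites $x_i^L$ such that $x_i^L/L$ tend to distinct points $x_i$. Let their charges $\theta_i$ under the center of $G$ add up to zero. Then their energy $V$ satisfies:
\begin{equation}
\lim_{L\to\infty}\frac VL=\inf\sum_k\sigma_{\vartheta_k}(b_k-a_k)
\label{A}
\end{equation}
The infimum runs over all \emph{networks}. A network is a finite family of segments $[a_k,b_k]$ carrying fluxes $\vartheta_k$, such that $\sum_k\vartheta_k(\delta_{a_k}-\delta_{b_k})=\sum_i\theta_i\delta_{x_i}$. The function $\sigma_\vartheta$ is the same limit for two charges $\pm\vartheta$, and it is a norm when $\vartheta\neq0$. For three quarks in $SU(3)$, the right hand side equals $Y$.

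\medskip\noindent\textbf{(B) The remainder.}
The screening condition holds when $\lambda$ is small. For $G=SU(3)$ and $G=U(1)^2$ there is a $\lambda_1>0$ such that, for $\lambda\le\lambda_1$, three quarks at distinct sites with mutual distances at most $L$ ($L\ge2$) satisfy:
\begin{equation}
Y-C\ln L\;\le\;V\;\le\;Y+C\ln^2L
\label{B}
\end{equation}

\medskip\noindent\textbf{(C) The $\Delta$-law is false.}
For the same two groups and $0<\lambda\le\lambda_1$, quarks at $(L,0,0)$, $(0,L,0)$ and $(0,0,L)$ satisfy:
\begin{equation}
Y-\Delta\ge\lambda L/5
\label{C}
\end{equation}

\medskip
No semiclassical approximation is made and no string picture is assumed. The results do have limits. They hold at fixed lattice spacing, where $\sigma$ need not be isotropic. We prove the screening condition only at strong coupling, and in the abelian theory it is expected to fail at weak coupling \cite{Guth}. Finally, our abelian theory corresponds to the limit of an infinitely stiff condensate in the Maedan-Suzuki model.

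Several ideas are borrowed. The change of variables of Chap.~\ref{ch:vac} is a trivializing map in the sense of the 2010 paper of L\"uscher \cite{Luscher}, applied here to the ground state. It plays the role of the quasi-adiabatic continuation of Hastings and Wen \cite{HW}. Chapter \ref{ch:cut} uses it to cut and join quantum states. The covering argument of Chap.~\ref{ch:net}, which proves (A), follows the method used for interfaces in the 2001 paper of Cerf and Pisztora \cite{CP}. Chapter \ref{ch:three} proves (B) and (C), and its upper bound adapts an idea of the 1997 paper of Alexander \cite{Alexander}. Two technical matters are left to the appendices.

\chapter{The lattice hamiltonian and its ground state}
\label{ch:vac}

We define the model and then rewrite its excitation energy as a positive and almost local quadratic form. The letter $C$ denotes constants which do not depend on the volume or on $L$. The decay rate $m>0$ may be lowered a finite number of times.

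\section{The energy of static charges}

Each link $e$ of a three-dimensional periodic cubic lattice carries a matrix $U_e\in G$. Let $\nabla_e$ be the gradient for a bi-invariant metric, expressed in right-invariant vector fields. The hamiltonian of the 1975 paper of Kogut and Susskind \cite{KS} is:
\begin{equation}
H=\sum_e c_e-\lambda\sum_pW_p,\qquad c_e=-\nabla_e^2,\qquad W_p=\mathrm{Re}\,\mathrm{tr}\,U_p
\label{H}
\end{equation}
where $U_p$ is the product around the plaquette $p$ and $\lambda\ge0$. The normalized ground state $\Psi_0$ is positive, smooth and gauge invariant. Its energy is $E_0$.

The eigenvalues of $c_e$ are the Casimir values of the irreducible representations which the link may carry. We normalize the Casimir value of a quark to $1$. A link is \emph{excited} if its representation is not trivial, and then $c_e\ge1$. For $N=3$, no eigenvalue lies strictly between $1$ and $2$.

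Static charges are irreducible representations $R=(R_x)$ attached to the sites. A \emph{state} with charges $R$ is a smooth gauge covariant function with values in $\bigotimes_xR_x$. We allow an extra index on which the gauge group does not act. It can always be removed without raising the energy. The components of a state are scalar functions of type $R$ under the gauge group. Conversely, by Schur's lemma, such a scalar function generates a state with the same energy. We use both descriptions. The static energy $V(R)$ is the lowest value of $H-E_0$ among these states.

The center of $G$ acts in each irreducible representation by a character, which we call its \emph{flux}. Fluxes form a group $\Gamma$, which is $\mathbb Z_N$ for $SU(N)$ and the weight lattice for $T$. They obey Gauss' law, and we only consider charges with zero total flux. For $G=T$, three quarks means one quark of each color.

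The infinite volume limit is taken along any sequence of lattices on which every $V(R)$ converges. Such sequences exist, because the bound (\ref{ell}) below keeps each $V(R)$ bounded.

\section{The abelian theory as a dual superconductor}

For $G=T$, the electric field takes its values in the weight lattice. Up to constant fluxes around the periodic lattice, Gauss' law is solved by $\vec E=-\vec\nabla\times\vec B+\vec E_{st}$. Here $\vec E_{st}$ is a Dirac string, and the dual potential $\vec B$ also lies in the weight lattice. The first term of (\ref{H}) becomes $\sum(-\vec\nabla\times\vec B+\vec E_{st})^2$, and the second is a kinetic term for $\vec B$.

In the Maedan-Suzuki model on a lattice, in the unitary gauge, the condensates contribute $-v^2\sum_a\cos(g\,w_a\cdot B)$, where the $w_a$ are the roots and $g$ is the magnetic charge. When $v\to\infty$, this term restricts $\vec B$ precisely to the weight lattice. This correspondence is explained, for $U(1)$, in the 1978 paper of Peskin \cite{Peskin}. It interprets our results but is not used in the proofs.

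\section{The screening condition}

Impose a field $U$ on the boundary of a euclidean half-space. The mean value of $W_p$ at the depth $t$ is:
\begin{equation}
w_p(t,U)=\Psi_0^{-1}e^{-t(H-E_0)}\left(W_p\Psi_0\right)(U)
\label{w}
\end{equation}
The \emph{screening condition} requires that, when $U$ and $U'$ differ only on the link $e$:
\begin{equation}
\left|w_p(t,U)-w_p(t,U')\right|\le Ce^{-m(t+d(p,e))}
\label{S}
\end{equation}
where $d$ is the distance. The constants must be uniform in the volume and in the coupling, over the whole interval $[0,\lambda]$. In other words, the vacuum has a finite penetration depth.

Appendix \ref{ap:der} shows that (\ref{S}) extends to derivatives of order $k=1,2,3$:
\begin{equation}
\left|\nabla_{e_1}\cdots\nabla_{e_k}w_p(t,U)\right|\le Ce^{-m(t+\max_id(p,e_i))}
\label{Sder}
\end{equation}

\section{The change of variables which makes the vacuum a constant}
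\label{sec:flow}

Let $\mu=\Psi_0^2$, and let $\overline W=\sum_p(W_p-\langle W_p\rangle)$, where the mean is taken with $\mu$. The operator $\mathcal L=\Psi_0^{-1}(H-E_0)\Psi_0$ acts as $\mathcal Lu=-\mu^{-1}\nabla\cdot(\mu\nabla u)$. First order perturbation theory gives $\partial_\lambda\mu=2\mu\,\mathcal L^{-1}\overline W$. We define:
\begin{equation}
u=2\mathcal L^{-2}\overline W=2\sum_p\int_0^\infty t\left(w_p(t,\cdot)-\langle W_p\rangle\right)dt
\label{u}
\end{equation}
Then $\partial_\lambda\mu+\nabla\cdot(\mu\nabla u)=0$. Therefore the flow $\partial_\lambda\Phi=\nabla u(\Phi)$, started from the identity at $\lambda=0$, carries the Haar measure $dU$ to $\mu\,dU$. It commutes with gauge transformations and lattice symmetries, because $u$ is invariant under them.

The map $\Psi\to f=(\Psi/\Psi_0)\circ\Phi$ is thus unitary and preserves the charges. If $J$ is the jacobian matrix of $\Phi$, the excitation energy becomes:
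\begin{equation}
\langle\Psi,(H-E_0)\Psi\rangle=Q(f)=\int dU\sum_{e,e'}\overline{\nabla_ef}\;g_{ee'}(U)\,\nabla_{e'}f,\qquad g=J^{-1}(J^{-1})^{T}
\label{Q}
\end{equation}

Let us show that $g$ is almost local. We have $\partial_\lambda J=(A\circ\Phi)J$, where $A_{ee'}=\nabla_{e'}\nabla_eu+\delta_{ee'}\,\mathrm{ad}(\nabla_eu)$. By (\ref{Sder}) and (\ref{u}), $A_{ee'}$ and $\nabla_{e''}A_{ee'}$ decay exponentially in the diameter of the set of links involved. For small $a>0$, the following quantities are therefore bounded when $B=A$:
\begin{align*}
|B|_0&=\sup_e\sum_{e'}e^{a\,d(e,e')}\sup_U|B_{ee'}|\\
|B|_1&=\sup_e\sum_{e',e''}e^{a\,\mathrm{diam}(e,e',e'')}\sup_U|\nabla_{e''}B_{ee'}|
\end{align*}
The triangle inequality and the chain rule give:
\[
|BB'|_0\le|B|_0|B'|_0,\quad |BB'|_1\le|B|_1|B'|_0+|B|_0|B'|_1,\quad |A\circ\Phi|_1\le|A|_1|J|_0
\]
We apply Gronwall's inequality to the equations for $J$ and $J^{-1}$, first with $|\cdot|_0$ and then with $|\cdot|_1$. It yields $|J^{\pm1}-1|_0+|J^{\pm1}|_1\le C\lambda$. Hence:
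\begin{equation}
|g_{ee'}-\delta_{ee'}|\le C\lambda e^{-m\,d(e,e')},\qquad
|\nabla_{e''}g_{ee'}|\le C\lambda e^{-m\,\mathrm{diam}(e,e',e'')}
\label{loc}
\end{equation}
The operator norm of $A$ is also bounded, so that:
\begin{equation}
e^{-C\lambda}Q_0\le Q\le e^{C\lambda}Q_0,\qquad Q_0(f)=\sum_e\varepsilon_e(f),\qquad\varepsilon_e(f)=\|\nabla_ef\|^2
\label{ell}
\end{equation}
From now on, states, excited links and fluxes refer to the new variables.

By (\ref{loc}) and Ascoli's theorem, each $g_{ee'}$ converges uniformly along a subsequence of our lattices. The limit obeys the same bounds and has the symmetries of $\mathbb Z^3$. It defines $Q$ on \emph{local} functions, which are those depending on finitely many links.

\chapter{Cutting and joining states}
\label{ch:cut}

In the new variables, cutting the vacuum costs nothing. We shall see that the cost of cutting any state along a set $S$ of links is controlled by its energy near $S$:
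\[
\mathcal N_S(f)=\sum_ee^{-m\,d(e,S)}\varepsilon_e(f)
\]

\section{The decoupling of different regions}

Divide the links into sets $A_j$. Let $d_e$ be the distance from $e$ to the links outside its own set. Define $\bar g$ by deleting the elements of $g$ which join different sets, and by averaging the block of each $A_j$ over the variables outside $A_j$. The bounds (\ref{loc}) give $\sum_{e'}|g_{ee'}-\bar g_{ee'}|\le C\lambda e^{-md_e}$. Since both matrices are symmetric, every vector $X$ satisfies:
\begin{equation}
\left|\langle X,(g-\bar g)X\rangle\right|\le C\lambda\sum_ee^{-md_e}|X_e|^2
\label{dec}
\end{equation}

Let $D_j$ be disjoint sets of sites. Let $A_j$ consist of the links with both ends in $D_j$, and let the remaining links form one more set. We write $\partial D_j$ for the links with exactly one end in $D_j$. A \emph{slice} of $f$ in $D_j$ is obtained by fixing the variables outside $A_j$. The integral of $Q(\text{slice})$ over these variables is exactly the contribution of the block $j$ of $\bar g$. So, if $S$ contains every $\partial D_j$:
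\begin{equation}
\sum_j\int Q(\text{slice of $f$ in $D_j$})\le Q(f)+C\mathcal N_S(f)
\label{slice}
\end{equation}
A slice can be decomposed into components with definite charges. Their norms squared and their energies add, because $Q$ is gauge invariant.

\section{The static energy in an infinite volume}

Let us check that:
\begin{equation}
V(R)=\inf\left\{Q(f):\ f\text{ local and normalized, with charges }R\right\}
\label{V}
\end{equation}
Local trial states give the inequality $\le$. Conversely, the lowest normalized state $f$ on a large periodic lattice has a bounded $Q_0(f)$. Among the cubes $D$ with radii between $r$ and $2r$ which surround the charges, one has $\mathcal N_{\partial D}(f)=O(1/r)$. With probability $1-O(1/r)$ no link of $\partial D$ is excited, and then the slices have the charges $R$. By (\ref{slice}), some normalized state in $D$ with these charges has an energy at most $Q(f)+O(1/r)$. We let the volume, and then $r$, tend to infinity.

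\section{The measurement of the flux across a surface}

Let $f$ be normalized, with charges $R$. Measure the representations carried by the links of $S$. The outcome $\omega$ has a probability $p_\omega$ and leaves a normalized state $f_\omega$ with the same charges. The measurement commutes with every $c_e$, so that $\sum_\omega p_\omega\varepsilon_e(f_\omega)=\varepsilon_e(f)$.

Apply (\ref{dec}) to $S$ and its complement. It shows that $Q$ differs by at most $C\mathcal N_S$ from the block of the complement, and this block commutes with the measurement. Therefore:
\[
\sum_\omega p_\omega Q(f_\omega)\le Q(f)+C\mathcal N_S(f)
\]
Suppose that $Q(f)\le V(R)+1$. Both $Q(f_\omega)-V(R)$ and $\mathcal N_S(f_\omega)$ are non-negative. So any set of outcomes with probability at least $\frac12$ contains one for which:
\begin{equation}
Q(f_\omega)-V(R)+\mathcal N_S(f_\omega)\le C\left(1+\mathcal N_S(f)\right)
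\label{meas}
\end{equation}
Once $\omega$ is known, choose any disjoint sets $D_j$ with $\partial D_j\subset S$. By (\ref{slice}) there are normalized components $f_j$ of slices of $f_\omega$, with definite charges, such that:
\begin{equation}
\sum_jQ(f_j)\le V(R)+C\left(1+\mathcal N_S(f)\right)
\label{cut}
\end{equation}
The charge of $f_j$ at a site $x\in D_j$ is contained in the product of $R_x$ with the (suitably conjugated) representations of the links of $\partial D_j$ at $x$. New charges thus appear only where excited links are cut, and their fluxes are fixed by $\omega$.

\section{The joining of distant states}
\label{sec:join}

Let $f_j$ be normalized states which depend on sets of links $A_j$, and let some sites $y$ be chosen as \emph{hubs}. Assume that the sets $A_j$ and the hubs are all at mutual distances at least $\rho\ge10$. Connect each charge of each $f_j$ to a hub by a lattice path. At each hub, prescribe a representation $R'_y$ whose flux is the sum of the fluxes of the charges connected to it.

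Let $K$ bound all the Casimir values, as well as the number of paths which use any one link or end at any one hub. Let $n$ be the total length of the paths plus the number of hubs. We shall show that:
\begin{equation}
\sqrt{V(R')}\le\left(1+Ce^{-m\rho/3}\right)\Big(\sum_jQ(f_j)\Big)^{1/2}+C_K\sqrt n
\label{join}
\end{equation}

At each hub, choose two plaquettes $p,p'$ which meet only there, and \emph{reserve} one link of each. Make the paths avoid the reserved links by detours of three links. Multiply $f=\bigotimes_jf_j$ by the parallel transporters along the paths. They are unitary, and they move all the charges to the hubs.

It remains to convert the representation $\mathcal R$ which arrives at $y$ into $R'_y$. For $G=T$ they are equal. For $SU(N)$, take first an irreducible component of $\mathcal R$. Choose a pair of group elements whose common centralizer is the center. The center acts trivially on the linear maps from this component to $R'_y$. Any non-zero map therefore extends to a covariant function on the conjugation orbit of the pair. Extend it smoothly to $G^2$ and average over conjugations. We obtain a non-zero covariant function $k_y(U_p,U_{p'})$. By Schur's lemma it can be normalized so that $\int k_y^\dagger k_y=1$. Different components of $\mathcal R$ are sent to different values of an extra index, which preserves this identity.

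Let $M$ be the product of the transporters and of the $k_y$. The state $Mf$ has the charges $R'$. Integration over the reserved links alone turns $M^\dagger M$ into $1$, so that $Mf$ is normalized. Its gradient has two terms.

The term $(\nabla M)f$ has a squared norm at most $C_Kn$. Indeed, each derivative acts on a bounded number of factors, and the other $k_y$ integrate to $1$.

For the term $M\nabla f$, use (\ref{dec}) with the $\rho/3$-neighborhoods of the sets $A_j$. The relative error is $Ce^{-m\rho/3}$. The relevant blocks of $\bar g$ do not depend on the reserved links. Integrating over these links removes $M$ and leaves $\sum_jQ(f_j)$. The triangle inequality for the metric $g$ now gives (\ref{join}).

\chapter{The energy of distant color charges}
\label{ch:net}

We derive the result (A). We first express the energy in terms of the tension of a thin tube, and then replace this tension by the two-body energy.

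\section{The tension of a thin tube}

Fix a flux $\vartheta\ne0$ and a unit vector $v$. A $(K,\delta,\ell)$-\emph{tube} is a normalized state with the following properties:
\begin{itemize}
\item It depends only on links within $\delta\ell$ of a segment of length $\ell$ and direction $v$.
\item Its charges lie within $\delta\ell$ of the two ends, with total flux $\vartheta$ at the initial end and $-\vartheta$ at the other.
\item Their Casimir values add up to at most $K$.
\end{itemize}
We define:
\begin{equation}
\tau(\vartheta,v)=\inf_K\;\lim_{\delta\to0}\;\liminf_{\ell\to\infty}\;\inf_{\text{tubes}}\frac{Q}{\ell}
\label{tau}
\end{equation}
The limit in $\delta$ is monotonic. A single Wilson line shows that $\tau(\vartheta,v)$ is bounded uniformly in $v$.

Write $b=\sum_i\theta_i\delta_{x_i}$. Let $\mathcal E(b)$ be the infimum of the cost of networks with the sources $b$, where each segment costs $\tau$ times its length. We shall show that $V/L\to\mathcal E(b)$.

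\section{The upper bound}

Fix a network and $\epsilon>0$. Choose $K$ so that the infimum over $K$ in (\ref{tau}) is reached within $\epsilon/2$ for every segment. Displace the segments by generic vectors shorter than $\delta$. In three dimensions this makes them disjoint, and makes them avoid the original end points and the sources.

For the segment $k$, choose a very long $(K,\delta,\ell_k)$-tube with an energy at most $(\tau_k+\epsilon)\ell_k$. Dilate the displaced segment by $L\gg\ell_k$, and lay copies of the tube along it, with gaps of length $10\delta\ell_k$. Put a hub in the middle of each gap, at each source $x_i^L$, and at each of the other original end points dilated by $L$. Connect the charges at each end of a copy to the corresponding hub. Prescribe the given representations at the sources and trivial ones elsewhere.

The fluxes match at every hub. The total length of the paths is $O(K\delta L)$. The number of paths through a link is bounded in terms of $K$ and of the network. Finally, $\rho$ can be made as large as we wish by increasing the $\ell_k$. We apply (\ref{join}) and let $L\to\infty$, $\ell_k\to\infty$, $\delta\to0$ and $\epsilon\to0$, in this order. The result is:
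\begin{equation}
\limsup V/L\le\mathcal E(b)
\label{up}
\end{equation}

\section{The network hidden in the lowest state}

Take a sequence of values of $L$ along which $V/L$ tends to its lower limit. Let $f$ have $Q(f)\le V+1$, so that $Q_0(f)\le CL$. Divide the sites into cubes of side $h=\lfloor\sqrt L\rfloor$, and let $S$ be the set of links which join different cubes. By averaging over the position of this grid, we can arrange that $\mathcal N_S(f)\le CL/h$. Fix an outcome $\omega$ which satisfies (\ref{meas}).

We \emph{retain} the cubes which are connected to a source through excited links of $S$. For each excited link between two of them, draw the segment which joins their centers and give it the flux of the link. After dividing lengths by $L$, we obtain a network $P_L$. By Gauss' law, its boundary tends to $b$. Let $\nu_L$ be the measure which puts the weight $c_eh/L$ at the rescaled position of each of these links.

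By (\ref{meas}), the total mass of $\nu_L$ is bounded. So are the mass and the diameter of $P_L$. We now use the facts on flat chains listed in App.~\ref{ap:flat}, where the mass $\mathbb M$ and the flat norm $\mathbb F$ are defined. Along a subsequence, $\nu_L\to\nu$ and $P_L\to P$, where $P$ is a rectifiable chain with $\partial P=b$.

\section{The energy in a small ball}

Consider a typical point $z$ of $P$, with tangent $v$ and flux $\vartheta$, at which $\nu$ has the finite linear density $\Theta$. Fix a small $\delta>0$. Let $B$ be the closed ball with center $z$ and radius $r<\frac12$, and let $s$ be its diameter along $v$, carrying the flux $\vartheta$. There are arbitrarily small $r$ for which:
\begin{enumerate}
\item The closed ball of radius $2r$ contains no source. Its points at a distance at least $\delta r$ from the tangent line have a $\nu$-measure below $\delta r/4$.
\item The shell $(1-2\delta)r\le|y-z|\le(1+\delta)r$ has a $\nu$-measure below $7(\Theta+1)\delta r$.
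\item We have $\mathbb M(P|_B)\ge r$, $\;\mathbb F(P|_B-s)\le\delta r$ and $P_L|_B\to P|_B$.
\end{enumerate}

Let $L$ be large. By the first property, every retained cube centered in $B$ lies within $3\delta r$ of the tangent line. Otherwise the chain of cubes which connects it to a source would put a weight at least $\delta r/2$ in the set where $\nu$ is small.

By the second property and an average over radii, we can choose $r'$ between $(1-\delta)r$ and $r$ such that the segments of $P_L$ with exactly one end inside the sphere of radius $r'$ have $\sum c_e\le C(\Theta+1)$. Let $D$ be the union of the retained cubes whose centers are inside this sphere. Every component of a slice of $f_\omega$ in $D$ then has the shape of a $(K,C\delta,2rL)$-tube, with some flux $\vartheta_L$. The essential point is that $K$ depends on $\Theta$ but not on $\delta$.

Let us check that $\vartheta_L=\vartheta$. Let $P'_L$ be the part of $P_L$ which joins cubes of $D$. The last two properties give $\mathbb F(P'_L-s)\le C(\Theta+1)\delta r$. The boundary of $P'_L$ consists of the fluxes of the charges of the slice. Moving them to the ends of $s$ costs a flat norm of the same order. Hence:
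\[
\mathbb F\left((\vartheta_L-\vartheta)(\delta_{z-rv}-\delta_{z+rv})\right)\le C(\Theta+1)\delta r
\]
The left hand side is at least $2r$ unless $\vartheta_L=\vartheta$. So the fluxes agree when $\delta$ is small.

Given $\epsilon>0$, we can therefore choose $\delta\le\epsilon$, depending on $z$, such that for large $L$ every normalized component of a slice in $D$ has:
\begin{equation}
Q\ge2rL\left(\tau(\vartheta,v)-\epsilon\right)
\label{ball}
\end{equation}

\section{The lower bound}

By the Vitali-Besicovitch covering theorem, finitely many disjoint balls $B_k$ of this kind carry all the mass of $P$, up to $\epsilon$. The third property gives $\sum_kr_k\le\mathbb M(P)$ and $\mathbb F(P-\sum_ks_k)\le C\epsilon$.

Thus $b-\partial\sum_ks_k$ has a flat norm at most $C\epsilon$. For small $\epsilon$, it is the boundary of a network of mass at most $2C\epsilon$. We split the fluxes of this network into generators of $\Gamma$, so that its cost is $O(\epsilon)$. Adding the segments $s_k$ gives a network with the sources $b$. Therefore:
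\[
\mathcal E(b)\le\sum_k2r_k\,\tau(\vartheta_k,v_k)+O(\epsilon)
\]
On the other hand, (\ref{cut}) and (\ref{ball}) give:
\[
V\ge L\sum_k2r_k\left(\tau(\vartheta_k,v_k)-\epsilon\right)-C\sqrt L
\]
Together with (\ref{up}), these inequalities prove that $V/L\to\mathcal E(b)$.

\section{Mesons, baryons and tetraquarks}

For two charges, the limit is $\sigma_\vartheta(x)=\mathcal E(\vartheta\delta_0-\vartheta\delta_x)$. It is at most the cost of one segment, and $\mathcal E$ is subadditive because networks can be superposed. Replacing $\tau$ by $\sigma$ in the definition of $\mathcal E$ therefore changes nothing. This proves (\ref{A}).

The function $\sigma_\vartheta$ is homogeneous and subadditive, and it is even by inversion symmetry. If $\vartheta\neq0$, each coordinate plane which separates the two charges is crossed by an excited link. So (\ref{ell}) gives $\sigma_\vartheta(x)\ge e^{-C\lambda}|x|_1$, and $\sigma_\vartheta$ is a norm.

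For $SU(3)$, the non-zero fluxes are $\pm1$, so there is a single norm $\sigma$. Each connected component of a network has zero total charge. Three quarks must then lie in one component, which contains non-overlapping arcs from the quarks to a common point. Its cost is at least $Y$, and three straight segments cost exactly $Y$. This completes the proof of (A).

More generally, closed loops of $\mathbb Z_3$ flux can be opened without raising the cost. For two quarks and two antiquarks, (\ref{A}) then reduces to the cheapest of the two pairings into mesons and of the connected tree in which the quarks share one junction and the antiquarks another. This is the form fitted to simulations in the 2005 paper of Okiharu, Suganuma and Takahashi \cite{OST}.

\chapter{Three quarks at strong coupling}
\label{ch:three}

At strong coupling, most planes are crossed by a single excited link or by none. A state can then be cut at a bounded cost, and this leads to the results (B) and (C). Except in the first section, we take $N=3$ and write $\sigma$ for the norm of a quark. For $G=T$, Weyl symmetry makes it the same for the three colors.

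\section{The proof of the screening condition}
\label{sec:dob}

The function (\ref{w}) is the limit, for a large final time, of a mean value over brownian paths $U_e(s)$ with fixed end points and with the weight $\exp(\lambda\int\sum_pW_p\,ds)$. Divide time into steps of length $t_0$. Take as variables the values $U_e(kt_0)$ and, for each link and each step, an independent uniform variable which generates the brownian bridge between them.

We obtain a finite range spin system over a product measure. Its interaction terms are the logarithm of the heat kernel of $G$ at the time $t_0$, and plaquette terms bounded by $N\lambda t_0$. They are all uniformly small if we choose first $t_0$ large and then $\lambda$ small. The influences of all other variables on the conditional law of any one of them then add up to less than $\frac12$.

Dobrushin's comparison theorem (Theorem 8.20 of \cite{Georgii}) now has two consequences. A change in one boundary variable affects a local mean value by an amount which decays exponentially with the distance. This is the condition (\ref{S}). And a change of order $\lambda$ in all the conditional laws affects it by $O(\lambda)$, so that:
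\begin{equation}
\left|w_p(t,U)-w_p(t,U)|_{\lambda=0}\right|\le C\lambda
\label{cont}
\end{equation}

\section{States enclosed in a region}
\label{sec:split}

For states which depend only on the links inside a set of sites $D$, we define $Q_D=Q+C_1\lambda\,\mathcal N_{\partial D}$. The constant $C_1$ is chosen so that the added term dominates the error in (\ref{dec}). Let $E_D$ be the infimum of $Q_D$ for given charges. For small $\lambda$:
\begin{equation}
(1-\eta)Q_0\le Q\le Q_D\le(1+\eta)Q_0,\qquad\eta=O(\lambda)\le10^{-4}
\label{eta}
\end{equation}

\subsection{Gluing}

Take mesons in disjoint regions $D_j$. Connect them end to end by Wilson lines which share no links and use no link inside a region. We allow three lines to meet at a site, where they are contracted with the antisymmetric tensor.

Each factor takes its values in an irreducible representation of the gauge group. By Schur's lemma, its Gram matrix is a multiple of the identity, and so is the matrix of its block of $\bar g$. The contraction therefore changes neither the energy of each block nor the $\varepsilon_e$. By (\ref{dec}), the resulting meson or baryon has:
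\begin{equation}
V\le\sum_jE_{D_j}+C\,(\text{total length of the lines})
\label{glue}
\end{equation}

\subsection{Splitting}

Let $\varphi$ be an integer function on the sites which changes by at most one along a link. Let $\Pi_i$ be the set of links between the levels $i$ and $i+1$. For a meson or a baryon, $\sum_{e\in\Pi_i}c_e$ is at least $1$ if $\Pi_i$ separates the charges, and at least $0$ otherwise. We call \emph{excess} the amount by which it exceeds this minimum. The excess is either zero or at least $1$.

Let $Q_D(f)\le E_D+1$, and suppose that a set $I$ of levels satisfies:
\begin{equation}
Q_0(f)\le30|I|,\qquad\sum_{i\in I}\langle\text{excess of }\Pi_i\rangle\le|I|/4
\label{room}
\end{equation}
At least half of these levels have a mean excess at most $\frac12$. Among them, one has $\mathcal N_{\Pi_i}(f)\le C$. Its excess vanishes with probability at least $\frac12$. The derivation of (\ref{cut}) applies to $Q_D$, because the added term is a combination of the $\varepsilon_e$ which increases by at most $C\mathcal N_{\Pi_i}$ when $D$ is cut. The two parts $D'$ and $D''$ of $D$ therefore satisfy:
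\begin{equation}
E_{D'}+E_{D''}\le E_D+C
\label{split}
\end{equation}
If $\Pi_i$ separates the charges, exactly one link is cut, and its two ends become a quark and an antiquark. A meson then splits into two mesons, and a baryon into a meson and a baryon. If it does not, the same charges are enclosed in a smaller region.

\section{The lower bound}

Let $D$ be a box parallel to the axes, possibly infinite. Let $\ell$ be the sum of the three sides of the smallest box which contains the charges. Monotonic Wilson lines, which for a baryon meet at the coordinate-wise median, give a state with $Q_0=\ell$. Also $\ell$ is the number of coordinate planes which separate the charges. Hence $(1-\eta)\ell\le E_D\le(1+\eta)\ell$.

If $\ell$ exceeds a large constant $\ell_0$, an almost minimal state has $Q_0\le1.001\,\ell$. The mean excesses of all the coordinate planes then add up to at most $0.001\,\ell$. So (\ref{room}) holds for any $\ell/20$ or more parallel planes.

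Start from the baryon in $D=\mathbb Z^3$. Split it in the middle third of its longest side, more than two steps away from the charges. The meson which is split off has a length at least $\ell/10$. The energy of the remaining baryon is thus lowered by a fixed factor. Repeat this until $\ell\le\ell_0$, which takes $O(\ln L)$ steps.

Call a meson \emph{finished} if both its ends lie on faces of its box. At most three of the mesons are unfinished, namely those which contain an original quark. Split each of them in the same way, always continuing with the part which contains the original quark. In the end we have $O(\ln L)$ finished mesons and at most four pieces of bounded size, which we discard. The finished mesons form three broken lines from the quarks to a common point, with $O(\ln L)$ gaps of bounded length. If $y_j$ are their end-to-end vectors:
\begin{equation}
V\ge\sum_jE_{D_j}-C\ln L,\qquad\sum_j\sigma(y_j)\ge Y-C\ln L
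\label{pieces}
\end{equation}

It remains to show that a finished meson satisfies:
\begin{equation}
\sigma(y)\le E_D+C
\label{fin}
\end{equation}
We may assume that $|y|_1>\ell_0$. Two applications of (\ref{split}), with planes which do not separate the charges, reduce the width of the box to at most $\frac32|y|_\infty$ along the axis of the largest component of $y$.

At each end of the meson, take a link which leaves the box through a face. The inversions through the midpoints of these two links generate a chain of copies of the box, with the period $2y+O(1)$. In every second copy we take the complex conjugate state, so that all the mesons point the same way. Neighboring boxes are separated by the plane of a face. The others are separated along the chosen axis. We glue $2n$ copies by (\ref{glue}), divide by $2n$ and use (A). This gives (\ref{fin}), and then (\ref{pieces}) gives the lower bound in (\ref{B}).

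\section{The upper bound}

Let $z_*$ be a point at which the minimum in (\ref{YD}) is reached. The three legs leave it at angles which are bounded below. Indeed, let $v_1$ and $v_2$ be the directions of two legs, with $\sigma(v_i)=1$. Moving $z_*$ by $\epsilon v_1$ changes the total length by at most $\epsilon(\sigma(v_1-v_2)-1)$, so that $\sigma(v_1-v_2)\ge1$. The legs thus lie in three disjoint cones of fixed aperture with the apex $z_*$. We shall build a chain of mesons in each cone.

Consider one leg $z=z_*-x_i$. Choose $\xi$ such that $\xi\cdot z=\sigma(z)$ and:
\[
\chi(y)=\sigma(y)-\xi\cdot y\ge0\qquad\text{for all }y
\]
The function $\chi$ is subadditive and positively homogeneous. Let $\varphi(y)=\sum_a\pm y^a$, with the signs of the components of $\xi$. We call $y$ \emph{aligned} if $\varphi(y)\ge0.99\,|y|_1$. Since $\xi\cdot y\le\frac12(1+\eta)(|y|_1+\varphi(y))$, we have:
\begin{equation}
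\chi(y)\ge|y|_1/300\qquad\text{if $y$ is not aligned}
\label{mis}
\end{equation}

\subsection{The pieces of a very long string}

Let $z'$ be any vector, let $\delta$ be small, and assume that $r=\delta|z'|_1\ge\ell_0$. Take a meson in $\mathbb Z^3$ with the vector $nz'+O(1)$, where $n$ is very large. As long as some piece is aligned and has $|y|_1>r$, split it along a level of $\varphi$ in the middle third of its range. This is allowed. A path of length $|y|_1$ can be kept between the levels of its two ends, so the total mean excess is at most $0.011\,|y|_1$ and (\ref{room}) holds.

Every piece produced spans at least $r/4$ levels, so there are $O(n/\delta)$ pieces. For large $n$, their energies add up to at most $n\sigma(z')+Cn/\delta$. Each inner piece lies in a slab, with one end on each face. Stacking copies of it shows that it satisfies (\ref{fin}). The two outer pieces have energies at least $\sigma(y)-o(n)$, by (A).

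We keep only the inner pieces with $|y|_1\le r$. Each can be enclosed within a distance $Cr$ of its quark at a bounded cost. For this we apply (\ref{split}) to the surfaces of the cubes with radii between $10r$ and $30r$. Let $E_j$ be the resulting energy, and put $\gamma_j=E_j+C-\xi\cdot y_j$, with $C$ such that $\gamma_j\ge\chi(y_j)$.

Give each piece which is kept the weight $\alpha_j=1/n$. Let $nw$ be the sum of all the other displacements, including the links which were cut. Using (\ref{mis}) to bound $w$, we find for large $n$:
\begin{align}
z'&=\sum_j\alpha_jy_j+w,&\sum_j\alpha_j&\le C/\delta,\nonumber\\
\sum_j\alpha_j\gamma_j+\chi(w)&\le\chi(z')+C/\delta,&|w|&\le C\left(\chi(z')+1/\delta\right)
\label{hull}
\end{align}
By Carath\'eodory's theorem, applied to the vectors $(y_j,\gamma_j,1)\in\mathbb R^5$, the weights can be changed so that at most five are non-zero and (\ref{hull}) still holds.

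\subsection{The approach to the junction}

Let $z'$ be the vector which remains to be covered in order to reach $z_*$. Stack $n_j=\lfloor\alpha_j/2\rfloor$ copies of each of the five pieces, joined by single links. Order them by the values of $i/n_j$, where $i$ numbers the copies of the piece $j$. They lie in disjoint slabs, within $C(r+1/\delta)$ of a straight segment. The new remaining vector is $z''=\sum_j(\alpha_j-n_j)y_j+w+O(1/\delta)$. By (\ref{hull}):
\begin{align}
\sum_jn_j\gamma_j+\chi(z'')&\le\chi(z')+C/\delta\label{tel}\\
\left|z''-z'/2\right|&\le C\left(\delta|z'|+\chi(z')+1/\delta\right)\label{half}
\end{align}

Start at the quark with $z'=z$, for which $\chi=0$. Take $\delta=\delta_0/\ln L$, and repeat the step as long as $|z'|\ge M_0\ln^2L$. Choose first $\delta_0$ small and then $M_0$ large. By induction, (\ref{tel}) keeps $\chi$ below $C\ln^2L/\delta_0$, while (\ref{half}) shrinks $|z'|$ by a factor $2/3$ or better. So there are $O(\ln L)$ steps.

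The changes in the direction of $z'$ add up to at most $C(\delta_0+1/(\delta_0M_0))$. The whole chain therefore stays in its cone. It has $O(\ln^2L)$ pieces and ends within $O(\ln^2L)$ of $z_*$. Summing (\ref{tel}) shows that the energies of its pieces add up to at most $\sigma(z)+C\ln^2L$.

Continue each chain toward $z_*$ by a Wilson line, inside its cone and beyond its last slab. A leg shorter than $M_0\ln^2L$ consists of this line alone. Within a bounded distance of $z_*$, lead the three lines to one site along distinct links. The gluing inequality (\ref{glue}) gives the upper bound in (\ref{B}).

\section{The failure of the $\Delta$-law}

Since $Y=\Delta$ at $\lambda=0$, we need $\sigma$ to first order. A diagonal string gains energy at this order by flipping its corners, as in the 1981 paper of Kogut, Sinclair, Pearson, Richardson and Shigemitsu \cite{KSPRS}. A string close to an axis does not. We must establish both facts uniformly in the length.

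At $\lambda=0$, the expression (\ref{u}) is $u=\frac18\sum_pW_p$. The interpolation of App.~\ref{ap:der} extends the uniform convergence (\ref{cont}) to derivatives, and (\ref{Sder}) allows us to sum over $p$ and integrate over $t$. The matrix $A\circ\Phi$ of Sect.~\ref{sec:flow} therefore tends to its value at $\lambda=0$ in operator norm, uniformly in $U$ and in the volume. The symmetric part of $A$ is the hessian of $u$. Hence:
\begin{equation}
Q=Q_0+\lambda\sum_pq_p+o(\lambda)\,Q_0,\qquad
q_p(f)=-\frac14\int dU\;\mathrm{Hess}\,W_p\left(\overline{\nabla f},\nabla f\right)
\label{exp}
\end{equation}
If $f$ is a normalized eigenfunction of $\sum_ec_e$, differentiating (\ref{Q}) at $\lambda=0$ gives $\sum_pq_p(f)=-\sum_p\int W_p|f|^2$.

Consider the $L$ plaquettes along the diagonal from $0$ to $(L,L,0)$. Let $X_k$ and $X'_k$ be the transporters along the two shortest paths across the $k$-th one. Take $f=\prod_k(X_k+X'_k)$ or, for $G=T$, one diagonal element of this matrix. It is an eigenfunction with the eigenvalue $2L$.

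In the normalized weight $|f|^2$, each of these plaquettes has the density $1+W_p/3$ for $SU(3)$, which gives $W_p$ the mean value $\frac16$. For $T$, the density is $1+\mathrm{Re}(U_p)_{11}$ and the mean value is $\frac12$. Every other plaquette has a link on which $f$ does not depend, and contributes zero. Thus:
\begin{equation}
\sigma(1,1,0)\le2-\lambda/6+o(\lambda)
\label{diag}
\end{equation}

Consider next a vector $x=(1,0,0)+O(\lambda)$, and an almost minimal state $f$ of the meson $Lx$. For large $L$ it has $Q_0\le(1+C\lambda)L$. In each configuration of link representations, select one excited link in each plane which is orthogonal to the first axis and separates the charges. Subtract $1$ from the $c_e$ of the selected links. What is left of $\sum_ec_e$ has a mean value at most $C\lambda L$.

No plaquette contains two selected links. So, in a plaquette with two or more excited links, at least half of $\sum_{e\in p}c_e$ is left after the subtraction. Let $f_p$ be the projection of $f$ on the configurations in which $p$ has two or more excited links. We have shown that:
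\[
\sum_p\sum_{e\in p}\varepsilon_e(f_p)\le C\lambda L
\]
Now $q_p(f-f_p)=0$. Indeed, in each of its terms some link of $p$ occurs only in $\mathrm{Hess}\,W_p$, and the integral over this link vanishes. The Cauchy-Schwarz inequality then gives $|\sum_pq_p(f)|\le C\sqrt\lambda\,L$. Since $Q_0\ge L|x|_1-O(1)$, the expansion (\ref{exp}) yields:
\begin{equation}
\sigma(x)\ge|x|_1-o(\lambda)
\label{axis}
\end{equation}

Finally, let $x_1,x_2,x_3$ be the three unit vectors along the axes. Every point $z$ has $\sum_i|x_i-z|_1\ge3+|z|_1$. By (\ref{eta}), the junction therefore satisfies $|z_*|=O(\lambda)$, and (\ref{axis}) applies to each leg. Using cubic symmetry and (\ref{diag}), we obtain:
\[
Y\ge3-o(\lambda),\qquad\Delta\le3-\lambda/4+o(\lambda)
\]
This proves (\ref{C}) for small $\lambda_1$. In view of (\ref{B}), the exact three-quark energy exceeds the $\Delta$-law by an amount proportional to the size of the triangle.

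\appendix

\chapter{The derivatives of the screening function}
\label{ap:der}

We first show that the derivatives of $w_p(t,\cdot)$, up to the fourth order and with respect to any set $F$ of at most three links, are uniformly bounded.

The function $\Psi_0$ changes by a bounded factor when one link $e$ is changed. To see this, write $\Psi_0=e^{E_0}e^{-H}\Psi_0$. By the Feynman-Kac formula, removing the four plaquettes which contain $e$ changes the kernel of $e^{-H}$ by a bounded factor. The link $e$ then enters only through the heat kernel of $G$ at unit time, which is bounded above and below.

Let $X(s)$ be the free motion $dX=\sqrt2\circ d\beta\,X$, started at $U$, where $\beta$ is a standard brownian motion in the Lie algebra. Then $w_p(t,U)$ is the mean value $\langle W_p(X(t))\rangle$ with the weight:
\[
\exp\Big(\lambda\int_0^{t+1}\sum_{p'}W_{p'}(X(s))\,ds\Big)\Psi_0(X(t+1))
\]
For $\zeta$ in the Lie algebra of $G^F$, let $X^\zeta(s)=e^{(1-s)_+\zeta}X(s)$. Girsanov's formula gives:
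\[
w_p(t,e^\zeta U)=\frac{\langle W_p(X^\zeta(t))\,Z_\zeta\rangle}{\langle Z_\zeta\rangle}
\]
\[
\ln Z_\zeta=\frac{\zeta\cdot\beta(1)}{\sqrt2}-\frac{|\zeta|^2}4+\lambda\int_0^1\sum_{p'}\left(W_{p'}(X^\zeta)-W_{p'}(X)\right)ds
\]
At most twelve plaquettes contribute to the last sum. The derivatives at $\zeta=0$ are thus bounded in terms of the moments of $\beta(1)$ on $F$.

After the times $s>1$ are integrated out, the weight is proportional to $\exp(\lambda\int_0^1\sum W\,ds)\Psi_0(X(1))$. It changes by a bounded factor when the paths of $F$ are changed. The moments are therefore bounded by a constant times gaussian moments. This proves the uniform bound.

Now let $e\in F$, and consider $\psi=w_p-\int w_p\,dU_e$ as a function on $G^F$. It has the same derivatives as $w_p$ whenever $\nabla_e$ occurs. Its maximum is bounded by (\ref{S}). The interpolation inequality $\|\psi\|_{C^3}\le C\|\psi\|_{C^0}^{1/4}\|\psi\|_{C^4}^{3/4}$, applied with the link farthest from $p$, gives (\ref{Sder}).

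\chapter{Flat chains}
\label{ap:flat}

Fix generators of $\Gamma$ (a basis, in the case of the weight lattice), and let $|\vartheta|$ be the word length. The mass $\mathbb M$ of a polyhedral chain with coefficients in $\Gamma$ is the sum of $|\vartheta|$ times the measure of each cell. Its flat norm is:
\[
\mathbb F(P)=\inf_Z\left(\mathbb M(P-\partial Z)+\mathbb M(Z)\right)
\]
Flat chains are the completion for this norm. We orient boundaries so that $\partial[a,b]=\delta_a-\delta_b$.

We have $\mathbb F(\partial P)\le\mathbb F(P)\le\mathbb M(P)$. A non-zero finite sum of points has a mass at least $1$. Consequently, if such a sum has a flat norm below $1$, this norm is the infimum of the masses of the networks which it bounds.

We use three standard facts. They come from the 1960 paper of Federer and Fleming for integer coefficients \cite{FF}, from the 1966 paper of Fleming for finite groups \cite{Fleming}, and from the differentiation of measures on rectifiable sets \cite{Federer}.

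\begin{enumerate}
\item A sequence of 1-chains in a bounded region, with bounded masses and bounded boundary masses, has a subsequence which converges in the flat norm. The limit $P$ has finite mass and is rectifiable. That is, it is carried by countably many $C^1$ arcs, with a tangent $v$ and a non-zero flux $\vartheta$ at almost every one of its points.

\item If the masses are bounded and $\sum_L\mathbb F(P_L-P)<\infty$, then $P_L|_B\to P|_B$ for balls with any given center and almost every radius.

\item Let $\nu$ be a finite measure. At almost every point $z$ of $P$, magnify lengths about $z$ by $1/r$, multiply $\nu$ by $1/r$, and let $r\to0$. Then $\nu$ tends to a finite multiple $\Theta$ of the length on the tangent line. Moreover, $\mathbb M(P|_B)/2r\to|\vartheta|$ and $\mathbb F(P|_B-s)=o(r)$, where $B$ is the ball of radius $r$ and $s$ is its tangent diameter with the flux $\vartheta$.
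\end{enumerate}

\end{document}
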